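\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,tabularx,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\VaR}{\operatorname{V@R}}
\newcommand{\ES}{\operatorname{ES}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ind}{\mathbb I}
\newcommand{\st}{\leq_{\mathrm{st}}}
\newcommand{\GG}{\mathcal G}

\title{Diversification of Value-at-Risk at Every Confidence Level}
\author{Claude}
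\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an aggregation inequality for Value-at-Risk (V@R) that holds at every confidence level, in every dimension, and for marginal risks with different tail indices. It applies to all Gaussian, Student $t$ and extreme-value copulae, and to the Clayton, Gumbel--Hougaard, Frank, Joe and Ali--Mikhail--Haq frailty models, used either as copulae or as survival copulae. Under any of these dependence structures: i) V@R is superadditive at every level for Pareto risks with tail indices at most one, and for their increasing convex transforms; ii) for Pareto risks with a common index $\alpha>1$, the limit of the diversification ratio is its infimum over all levels, so the asymptotic approximation never understates the benefit of diversification; and iii) for integrable risks with decreasing failure rates, the benefit under Expected Shortfall increases with the level and is at least the benefit under V@R. Statement i) answers a question of Chen, Wang, Wang and Zhu: the harmonic mean $p$-value is anti-conservative at every significance level under Gaussian and Student dependence. We also show that the marginal condition in i) is optimal for our class of copulae, and we determine all bivariate copulae for which the inequality holds.
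\end{abstract}

\section{Introduction}\label{sec:intro}

Capital requirements in banking and insurance are often set by the Value-at-Risk,
\[
\VaR_p(X):=F^{\leftarrow}(p)=\inf\{x\in\RR:F(x)\geq p\},\qquad p\in(0,1),
\]
of a loss $X$ with distribution function $F$. Let $X_1,\ldots,X_d\geq0$ be losses with distribution functions $F_1,\ldots,F_d$, and let $S_d:=\sum_{i=1}^dX_i$. The effect of pooling is measured by
\[
R_p:=\VaR_p(S_d)-\sum_{i=1}^d\VaR_p(X_i),
\qquad
D_p:=\frac{\VaR_p(S_d)}{\sum_{i=1}^d\VaR_p(X_i)},
\]
the latter being defined when its denominator is positive. V@R is superadditive at level $p$ if $R_p\geq0$, and subadditive if $R_p\leq0$.

The limit $p\uparrow1$ is well understood. For regularly varying risks with tail index $\alpha$ and suitably regular tail dependence, V@R is asymptotically superadditive, additive or subadditive according as $\alpha<1$, $\alpha=1$ or $\alpha>1$; see \cite{enw,elw,zhu}. Chen, Cheung, Ling, Tang and Yam \cite{src} recently obtained this classification under Archimedean survival dependence without tail equivalence of the marginals. Their motivation is that the limit should be informative at regulatory levels such as $99.5\%$. A limit theorem, however, does not determine the sign of $R_p$ at any given level. When $\alpha=1$ it does not do so even for $p$ close to one.

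A second line of work proves superadditivity at all levels. After the results for stable laws in \cite{ibr}, Chen, Embrechts and Wang \cite{cew} proved it for independent or negatively dependent infinite-mean Pareto risks. Larger classes of marginals were found in \cite{alo,cs,mul}, and non-identical marginals were treated in \cite{moh,clw}. Positive dependence, the usual case in practice, is much less understood. The Pareto--Clayton model, in which the copula parameter is tied to the tail index, is covered by \cite{chwz,cwwz}. Miao, Chen and Li \cite{mcl} obtain a stronger majorization ordering for multiplicative background risk models and, under parameter conditions, for Pareto risks with several Archimedean copulae; some of our Archimedean cases overlap with theirs. They also show that positive quadrant dependence can destroy superadditivity. The Gaussian copula with positive correlations has remained open, even in the equicorrelated case. Chen, Wang, Wang and Zhu \cite{cwwz} raised this question in the equivalent language of harmonic mean $p$-values. On the basis of simulations for Gaussian and $t$ copulae, among others, they conjectured that the property extends to further elliptical and Archimedean copulae.

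We settle the Gaussian and $t$ cases for all correlation matrices, as a consequence of a single inequality that also covers finite-mean and bounded risks. Our dependence condition expresses regression toward the mean: on a suitable scale, the larger one risk is, the further the others lag behind it. We call such copulae \emph{regressive}, and Theorem~\ref{thm:copulas} shows that the standard families have this property. Suppose that each $X_i$ is an increasing convex transform of a generalized Pareto variable with shape $\xi\in\RR$, where the transform may depend on $i$. Theorem~\ref{thm:main} states that
\begin{equation}\label{eq:intro}
(1-p)R_p\ \geq\ (\xi-1)\int_0^pR_q\,dq\qquad\text{for every }p\in(0,1).
\end{equation}
The integral is always nonnegative, so the critical tail index one appears through the sign of $\xi-1$. For Pareto risks we deduce that, for every $p\in(0,1)$,
\[
\left\{
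\begin{aligned}
&\ D_p\geq1, &&\text{when all tail indices are at most }1;\\
&\ D_p\geq\lim_{q\uparrow1}D_q, &&\text{when there is a common tail index }\alpha>1.
\end{aligned}\right.
\]
For arbitrary marginals we obtain an optimal lower bound on $\VaR_p(S_d)$ in terms of convex minorants of the tail quantile functions.

The proof lowers all coordinates of a latent vector at the same speed and accounts for the resulting decrease in the aggregate loss. In the Gaussian case it uses only that correlations are at most one. The same fact underlies Ylvisaker's monotonicity property for the density of a Gaussian maximum \cite{ylv,cck}, and a related displacement argument gives Nazarov's bound on the Gaussian perimeter of a polytope \cite{naz}. These results on maxima are the precursors of our Lemma~\ref{lem:key} for sums.

Section~\ref{sec:model} introduces the dependence condition and the marginal classes. Section~\ref{sec:agg} proves \eqref{eq:intro}, derives its consequences, and examines their sharpness. Section~\ref{sec:ill} gives three illustrations, and Section~\ref{sec:disc} concludes. The appendices contain a summary table and the remaining proofs.

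\section{Model and Preliminaries}\label{sec:model}

Let $(U_1,\ldots,U_d)$ be distributed according to a copula $C$ of $(X_1,\ldots,X_d)$. Put
\[
Y_i:=\frac1{1-U_i},\qquad y_p:=\frac1{1-p},\qquad Q_i(y):=F_i^{\leftarrow}\Bigl(1-\frac1y\Bigr)\quad(y>1),
\]
and $Q_i(1):=Q_i(1+)$. Then $\PP(Y_i>y)=1/y$ for $y\geq1$ and $\VaR_p(X_i)=Q_i(y_p)$, and we may assume that $X_i=Q_i(Y_i)$. The survival copula $\widehat C$ is the distribution function of $(1/Y_1,\ldots,1/Y_d)$. We write $\one=(1,\ldots,1)$, and $\ind$ denotes an indicator.

\subsection{Regressive Dependence}

For random vectors, $\mathbf A\st\mathbf B$ means that $\PP(\mathbf A\in L)\geq\PP(\mathbf B\in L)$ for every lower Borel set $L$.

\begin{definition}[Regressive copulae]\label{def:reg}
A random vector $\mathbf Z=(Z_1,\ldots,Z_d)$ with absolutely continuous marginals is \emph{regressive} if, for every $i$ and almost every $t$ with respect to the law of $Z_i$,
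\begin{equation}\label{eq:reg}
[\mathbf Z-Z_i\one\mid Z_i>t]\ \st\ [\mathbf Z-Z_i\one\mid Z_i=t].
\end{equation}
A copula is \emph{regressive} if it is the copula of some regressive vector.
\end{definition}

The left side of \eqref{eq:reg} is a mixture of the conditional laws given $Z_i=s$ with $s>t$. It is therefore sufficient that
\begin{equation}\label{eq:mono}
[\mathbf Z-Z_i\one\mid Z_i=t]\ \text{ is stochastically nonincreasing in }t,\quad i=1,\ldots,d.
\end{equation}
This holds under independence, under comonotonicity, and under negative dependence through stochastic ordering in the sense of \cite{bss}. The marginals of $\mathbf Z$ may be chosen freely and are unrelated to $F_1,\ldots,F_d$.

\begin{assumption}[Regressive dependence]\label{ass:reg}
The copula $C$ is regressive.
\end{assumption}

A random variable $V>0$ with Laplace transform $\varphi$ defines the Archimedean copula $\varphi(\sum_i\varphi^{-1}(u_i))$, and is called its frailty. It is self-decomposable exactly when
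\begin{equation}\label{eq:sd}
-\frac{\varphi'(t)}{\varphi(t)}=b+\int_0^\infty e^{-tv}\kappa(v)\,dv,\qquad t>0,
\end{equation}
with $b\geq0$ and $\kappa\geq0$ nonincreasing; see Chapter V of \cite{svh}.

\begin{theorem}[Examples of regressive copulae]\label{thm:copulas}
In every dimension, the following copulae are regressive:
\begin{enumerate}[label=(\roman*)]
\item the copula of a centered normal or Student $t$ vector, and that of its componentwise absolute value, for every correlation matrix, singular or not, and every number $\nu>0$ of degrees of freedom;
\item every extreme-value copula;
\item the copula of $(\Theta+\varepsilon_1,\ldots,\Theta+\varepsilon_d)$, where $\Theta,\varepsilon_1,\ldots,\varepsilon_d$ are independent and $\Theta$ has a positive density on $\RR$ with nondecreasing hazard rate;
\item every copula whose survival copula is Archimedean with a self-decomposable frailty;
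\item the Clayton, Gumbel--Hougaard, Frank, Joe and Ali--Mikhail--Haq copulae and their survival copulae, for all parameters for which they have a frailty.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (i) here and the other parts in Appendix~\ref{app:copulas}. Let $\mathbf N$ be centered normal with unit variances and correlations $\rho_{ij}$. Fix $i$. The variables $W_j:=N_j-\rho_{ij}N_i$ are jointly independent of $N_i$. In the Gaussian case take $\mathbf Z=\mathbf N$, so that
\[
Z_j=\Gamma_j(Z_i),\qquad \Gamma_j(t):=\rho_{ij}t+W_j .
\]

In the Student case let $K\sim\chi^2_\nu$ be independent of $\mathbf N$, put $T_j:=N_j/\sqrt K$, and take $Z_j:=\arsinh T_j$. Then $\mathbf Z$ has the $t$ copula, and
\[
T_j=\rho_{ij}T_i+\eta_j\sqrt{1+T_i^2},\qquad \eta_j:=\frac{W_j}{\sqrt{K+N_i^2}}.
\]
The sum of two independent chi-square variables is independent of their ratio, and the sign of $N_i$ is independent of both. Hence $(\eta_j)_j$ is independent of $T_i$. Thus $Z_j=\Gamma_j(Z_i)$ with $\Gamma_j(t):=\arsinh(\rho_{ij}\sinh t+\eta_j\cosh t)$, and
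\[
\Gamma_j'(t)^2=\frac{(\rho_{ij}\cosh t+\eta_j\sinh t)^2}{\cosh^2\Gamma_j(t)}
=\frac{\sinh^2\Gamma_j(t)+\rho_{ij}^2-\eta_j^2}{\sinh^2\Gamma_j(t)+1}\leq1 .
\]

In both cases we have found a smooth random curve $\boldsymbol\Gamma=(\Gamma_1,\ldots,\Gamma_d)$, independent of $Z_i$, such that
\begin{equation}\label{eq:curve}
\mathbf Z=\boldsymbol\Gamma(Z_i),\qquad |\Gamma_j'|\leq1,\qquad \Gamma_j'<1\ \text{ if }\rho_{ij}<1 .
\end{equation}
For the last property, note that $\Gamma_j(t)=-t$ when $\rho_{ij}=-1$. Since $\boldsymbol\Gamma(t)-t\one$ is nonincreasing, \eqref{eq:mono} holds. By the symmetry of $\mathbf Z$, the law of $(|Z_j|)_j$ given $|Z_i|=t$ is that of $(|\Gamma_j(t)|)_j$. Each $|\Gamma_j|$ is $1$-Lipschitz, so \eqref{eq:mono} holds for the absolute values as well.
\end{proof}

\subsection{Marginal Tail Classes}

For $\xi\in\RR$ and $y\geq1$, let $k_\xi(y):=(y^\xi-1)/\xi$, with $k_0(y):=\ln y$. Then $k_\xi(Y_i)$ has the generalized Pareto distribution with shape $\xi$.

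\begin{definition}[Shape classes]
We write $F_i\in\GG_\xi$ if $Q_i=f_i\circ k_\xi$ for a nondecreasing convex function $f_i$ on the range of $k_\xi$.
\end{definition}

The classes decrease as $\xi$ increases. For a smooth positive density on an interval, membership of $\GG_\xi$ means that the reciprocal hazard rate has slope at least $\xi$. A Pareto or Lomax distribution with tail index $\alpha$ belongs to $\GG_\xi$ for every $\xi\leq1/\alpha$. The nondegenerate members of $\GG_1$ are the super-Pareto distributions of \cite{cew}. The class $\GG_0$ contains the distributions with decreasing failure rate, and $\GG_{-1}$ contains those with a nonincreasing density on their support. No tail equivalence, regular variation or common domain of attraction is imposed on the members of a class.

\section{Aggregation Properties of Value-at-Risk at Every Level}\label{sec:agg}

\subsection{Portfolios with Risks in a Common Shape Class}

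Write $\Delta_p:=\int_0^pR_q\,dq$, which is finite because the risks are nonnegative.

\begin{theorem}[Aggregation inequality]\label{thm:main}
Under Assumption~\ref{ass:reg}, let $\xi\in\RR$ and $F_1,\ldots,F_d\in\GG_\xi$. Then, for every $p\in(0,1)$, we have $\Delta_p\geq0$ and
\begin{equation}\label{eq:main}
(1-p)R_p\geq(\xi-1)\Delta_p .
\end{equation}
Consequently, $(1-p)^{\xi-1}\Delta_p$ is nondecreasing in $p$.
\end{theorem}

The dependence assumption enters the proof only through the following lemma.

\begin{lemma}\label{lem:key}
Under Assumption~\ref{ass:reg}, let $g_1,\ldots,g_d:[1,\infty)\to[0,\infty)$ be nondecreasing and absolutely continuous on compact intervals, with $g_i(1)=0$. Put $S:=\sum_{i=1}^dg_i(Y_i)$. Then, for every $x\geq0$,
\begin{equation}\label{eq:key}
\EE\Bigl[\ind_{\{S\leq x\}}\sum_{i=1}^dY_i\,g_i'(Y_i)\Bigr]\leq\EE[\min(S,x)].
\end{equation}
\end{lemma}

\begin{proof}
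Let $\mathbf Z$ be a regressive vector with copula $C$, and let $Z_i$ have survival function $\overline H_i$ and density $h_i$. We may take $Y_i=1/\overline H_i(Z_i)$. Define $G_i(t):=g_i(1/\overline H_i(t))$ if $\overline H_i(t)>0$, and $G_i(t):=\infty$ otherwise. On the interval $\{\overline H_i>0\}$, the function $G_i$ is a composition of monotone, locally absolutely continuous functions, so it is locally absolutely continuous. It satisfies $G_i(-\infty)=0$ and, almost everywhere on this interval,
\begin{equation}\label{eq:chain}
\overline H_i(t)\,G_i'(t)=y\,g_i'(y)\,h_i(t),\qquad y=\frac1{\overline H_i(t)},
\end{equation}
where the right side is read as zero if $h_i(t)=0$.

Let $\Psi(\mathbf z):=\sum_jG_j(z_j)$, so that $S=\Psi(\mathbf Z)$. Almost surely, the function $\sigma(s):=\Psi(\mathbf Z-s\one)$ is locally absolutely continuous on $[0,\infty)$ and decreases from $S$ to $0$. Changing variables first to $\sigma(s)$, and then to $t=Z_i-s$ in the $i$th term, gives
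\begin{align}
\min(S,x)&=\int_0^\infty\bigl(-\sigma'(s)\bigr)\ind_{\{\sigma(s)\leq x\}}\,ds
=\sum_{i=1}^d\int_0^\infty G_i'(Z_i-s)\,\ind_{\{\sigma(s)\leq x\}}\,ds\nonumber\\
&=\sum_{i=1}^d\int_{-\infty}^{Z_i}G_i'(t)\,\ind_{\{\Psi(\mathbf Z-Z_i\one+t\one)\leq x\}}\,dt .\label{eq:path}
\end{align}
The set $L_t:=\{\mathbf z:\Psi(\mathbf z+t\one)\leq x\}$ is a lower set. By Tonelli's theorem and \eqref{eq:reg}, with integrals taken over $\{\overline H_i>0\}$,
\begin{align*}
\EE[\min(S,x)]
&=\sum_{i=1}^d\int G_i'(t)\,\overline H_i(t)\,\PP(\mathbf Z-Z_i\one\in L_t\mid Z_i>t)\,dt\\
&\geq\sum_{i=1}^d\int G_i'(t)\,\overline H_i(t)\,\PP(S\leq x\mid Z_i=t)\,dt .
\end{align*}
The exceptional set in \eqref{eq:reg} is harmless because of the factor $h_i$ in \eqref{eq:chain}. By \eqref{eq:chain}, the last sum is the left side of \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
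Subtracting the constants $Q_i(1)$ changes neither $R_p$ nor the shape classes, so assume $Q_i(1)=0$. Write $Q_i=f_i\circ k_\xi$, use right derivatives, and define
\[
r_i(y):=y\,Q_i'(y)-\xi Q_i(y)=(1+\xi v)f_i'(v)-\xi f_i(v),\qquad v=k_\xi(y).
\]
As a function of $v$, the last expression has Stieltjes differential $(1+\xi v)\,df_i'(v)$. This is nonnegative, since $1+\xi v=y^\xi>0$ and $f_i$ is convex. Thus $r_i$ is nondecreasing, and $r_i\geq r_i(1)=f_i'(0)\geq0$.

Fix $p$ and let $x:=\VaR_p(S_d)$. Choose $c\in[0,1]$ such that $\chi:=\ind_{\{S_d<x\}}+c\,\ind_{\{S_d=x\}}$ has mean $p$. Then
\[
\EE[S_d\chi]=\int_0^p\VaR_q(S_d)\,dq,\qquad
\EE[\min(S_d,x)]=\EE[S_d\chi]+(1-p)x .
\]
For any nondecreasing $r:[1,\infty)\to[0,\infty)$, we have $(r(Y_i)-r(y_p))(\chi-\ind_{\{Y_i\leq y_p\}})\geq0$. Since $\PP(Y_i\leq y_p)=p$, it follows that
\begin{equation}\label{eq:bath}
\EE[r(Y_i)\chi]\geq\int_1^{y_p}\frac{r(y)}{y^2}\,dy .
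\end{equation}
Taking $r=Q_i$, substituting $q=1-1/y$, and summing over $i$ gives $\Delta_p\geq0$. Taking $r=r_i$ and integrating by parts gives
\begin{equation}\label{eq:parts}
\EE[r_i(Y_i)\chi]\geq(1-p)\VaR_p(X_i)+(1-\xi)\int_0^p\VaR_q(X_i)\,dq .
\end{equation}
On the other hand, $\chi\leq\ind_{\{S_d\leq x\}}$, so Lemma~\ref{lem:key} with $g_i=Q_i$ yields
\[
\sum_{i=1}^d\EE[r_i(Y_i)\chi]+\xi\,\EE[S_d\chi]\leq\EE[S_d\chi]+(1-p)x .
\]
Inserting \eqref{eq:parts} and rearranging proves \eqref{eq:main}. Finally, $(1-p)^{\xi-1}\Delta_p$ is locally absolutely continuous, and its derivative is almost everywhere equal to $(1-p)^{\xi-2}\{(1-p)R_p-(\xi-1)\Delta_p\}\geq0$.
\end{proof}

\begin{remark}
Inequality \eqref{eq:key} is linear in the copula. Hence Theorem~\ref{thm:main}, and the consequences drawn from it below, also hold for mixtures of regressive copulae.
\end{remark}

\subsection{Portfolios with Infinite-Mean Risks}

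Let $\check Q_i$ be the greatest convex minorant of $Q_i$ on $[1,\infty)$. It is nondecreasing, because it takes its minimum value $Q_i(1)$ at $1$.

\begin{theorem}[Superadditivity at every level]\label{thm:super}
Under Assumption~\ref{ass:reg}, the following hold for every $p\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item For arbitrary nonnegative risks, $\VaR_p(S_d)\geq\sum_{i=1}^d\check Q_i(y_p)$.
\item If $F_1,\ldots,F_d\in\GG_1$, then $R_p\geq0$. This includes Pareto and Lomax risks with arbitrary scales and arbitrary tail indices in $(0,1]$.
\item If, in addition, every $Q_i$ is strictly increasing and $C$ is a Gaussian or $t$ copula with some correlation less than one, then $R_p>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (ii) is \eqref{eq:main} with $\xi=1$. Part (i) follows by applying (ii) to the risks $\check Q_i(Y_i)\leq X_i$.

For (iii), first take weights $\theta_i>0$ with sum one and $g_i(y)=\theta_i(y-1)$, so that $S=\sum_i\theta_iY_i-1$. Let $x>0$. The right side of \eqref{eq:key} minus its left side equals $(1+x)\PP(S>x)-1$. Use the vector $\mathbf Z$ from the proof of Theorem~\ref{thm:copulas}(i), and write $\boldsymbol\Gamma^{(i)}$ for the curve in \eqref{eq:curve}. By \eqref{eq:chain}, \eqref{eq:path} and the independence of $\boldsymbol\Gamma^{(i)}$ and $Z_i$,
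\[
(1+x)\PP(S>x)-1=\sum_{i=1}^d\EE\int_{-\infty}^{Z_i}G_i'(t)\Bigl(\ind_{\{\Psi(\mathbf Z-Z_i\one+t\one)\leq x\}}-\ind_{\{\Psi(\boldsymbol\Gamma^{(i)}(t))\leq x\}}\Bigr)dt .
\]
Here all the $G_i$ are smooth on $\RR$ with $G_i'>0$. For $t<Z_i$, \eqref{eq:curve} gives $\boldsymbol\Gamma^{(i)}(t)\geq\mathbf Z-Z_i\one+t\one$, so every integrand is nonnegative.

Choose $i,j$ with $\rho_{ij}<1$; then the last vector inequality is strict in coordinate $j$. On the event $\{S>x\}$, which has positive probability, there is $t_0<Z_i$ with $\Psi(\mathbf Z-Z_i\one+t_0\one)=x$, and hence $\Psi(\boldsymbol\Gamma^{(i)}(t_0))>x$. By continuity, the $i$th integrand is positive on an interval to the left of $t_0$. Therefore
\begin{equation}\label{eq:strict}
\PP\Bigl(\sum_{i=1}^d\theta_iY_i>y\Bigr)>\frac1y,\qquad y>1 .
\end{equation}

We pass to general marginals by supporting lines, as in Lemma 2 of \cite{clw}. Since $Q_i$ is convex and strictly increasing, $X_i\geq Q_i(y_p)+a_i(Y_i-y_p)$ for some $a_i>0$. Applying \eqref{eq:strict} with $\theta_i=a_i/\sum_ja_j$ gives $\PP(S_d>\sum_iQ_i(y_p))>1-p$, that is, $R_p>0$.
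\end{proof}

\begin{remark}
Part (i) also covers marginals that are regular only in the tail. Suppose that $Q_i$ is convex on some $[y_0,\infty)$ and $Q_i(y)/y\to\infty$. Its tangent at $y>y_0$ lies below $Q_i$ on $[y_0,\infty)$. On $[1,y_0]$ the tangent is at most $Q_i(y_0+1)-Q_i'(y)$, which is negative for large $y$. Hence $\check Q_i(y_p)=Q_i(y_p)$ for all $p$ above some $p_i<1$ that depends only on $F_i$. If all risks are of this kind, then $R_p\geq0$ for $p>\max_ip_i$, whatever the exposures and the regressive copula.
\end{remark}

\subsection{Portfolios with Finite-Mean Risks}

For integrable risks we have $\int_0^1R_q\,dq=0$, so neither sign of $R_p$ can hold strictly at all levels. Here Theorem~\ref{thm:main} limits the size of the diversification benefit. Let $\ES_p(X):=(1-p)^{-1}\int_p^1\VaR_q(X)\,dq$ be the Expected Shortfall, and put
\[
B_p^{\VaR}:=-R_p,\qquad B_p^{\ES}:=\sum_{i=1}^d\ES_p(X_i)-\ES_p(S_d),\qquad
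D_p^{\ES}:=\frac{\ES_p(S_d)}{\sum_{i=1}^d\ES_p(X_i)} .
\]

\begin{theorem}[Benefits under V@R and Expected Shortfall]\label{thm:es}
Under Assumption~\ref{ass:reg}, let $\xi<1$ and let $F_1,\ldots,F_d\in\GG_\xi$ have finite means. Then $(1-p)^\xi B_p^{\ES}$ is nondecreasing in $p$, and
\[
B_p^{\VaR}\leq(1-\xi)B_p^{\ES},\qquad p\in(0,1).
\]
\end{theorem}

\begin{proof}
Since $\int_0^1R_q\,dq=0$, we have $B_p^{\ES}=\Delta_p/(1-p)$. Both claims now follow from Theorem~\ref{thm:main}.
\end{proof}

The case $\xi=0$ covers every integrable portfolio with decreasing failure rates, which may mix exponential, heavy Weibull and Pareto tails. It says that $S_d$ is smaller than the comonotonic sum in the excess wealth order; see Section 3.C of \cite{ss} for this order.

\begin{corollary}[The limiting ratio is the smallest ratio]\label{cor:limit}
Under Assumption~\ref{ass:reg}, let $\PP(X_i>x)=(c_i/x)^\alpha$ for $x\geq c_i>0$, with $\alpha>1$. Then $D_p^{\ES}$ is nonincreasing in $p$, the limit $D_*:=\lim_{p\uparrow1}D_p$ exists, and
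\[
D_p\geq D_p^{\ES}\geq D_*,\qquad p\in(0,1).
\]
\end{corollary}

\begin{proof}
Let $\xi=1/\alpha$ and $c=\sum_ic_i$. Then $\sum_i\VaR_p(X_i)=c(1-p)^{-\xi}=(1-\xi)\sum_i\ES_p(X_i)$. By Theorem~\ref{thm:es},
\[
1-D_p=\frac{(1-p)^\xi}{c}B_p^{\VaR}\leq\frac{(1-\xi)(1-p)^\xi}{c}B_p^{\ES}=1-D_p^{\ES},
\]
and the right side is nondecreasing. Thus $D_p^{\ES}$ decreases to a limit $D_*\geq c_1/c>0$. This means that $\int_0^u\VaR_{1-v}(S_d)\,dv\sim cD_*u^{1-\xi}/(1-\xi)$ as $u\downarrow0$. The integrand is monotone, so the monotone density theorem (Section 1.7.3 of \cite{bgt}) gives $\VaR_{1-u}(S_d)\sim cD_*u^{-\xi}$. Hence $D_p\to D_*$.
\end{proof}

\begin{remark}
For a survival Clayton copula, $D_*$ is determined explicitly by the aggregate-tail constant of \cite{src}. That constant therefore bounds the required capital from below at every level. For independent Pareto risks, $D_*<1$ and $(1-D_p)/(1-D_p^{\ES})\to1$, so the factor $1-\xi$ in Theorem~\ref{thm:es} cannot be lowered for $0<\xi<1$.
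\end{remark}

\subsection{Sharpness of the Assumptions}

The first result shows that the convex minorant in Theorem~\ref{thm:super}(i) is exactly the capital that a risk is guaranteed to contribute.

\begin{theorem}[Optimality of the marginal condition]\label{thm:sharp}
For every distribution $F_1$ on $[0,\infty)$ and every $p\in(0,1)$,
\[
\inf\bigl\{\VaR_p(X_1+X_2)-\VaR_p(X_2)\bigr\}=\check Q_1(y_p),
\]
where the infimum is over all regressive bivariate copulae and all $X_2=cY_2$ with $c>0$. In particular, V@R is superadditive at every level for all these portfolios if and only if $F_1\in\GG_1$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:sharp}.
\end{proof}

For two risks, we can determine exactly which copulae satisfy the aggregation inequality.

\begin{theorem}[Characterization for two risks]\label{thm:two}
For a bivariate copula $C$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
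\item $\widehat C(tu,tv)\leq t\,\widehat C(u,v)$ for all $t,u,v\in[0,1]$;
\item \eqref{eq:key} holds for all $x\geq0$ and all $g_1,g_2$ as in Lemma~\ref{lem:key};
\item \eqref{eq:main} holds for all $p\in(0,1)$, all $\xi\in\RR$ and all $F_1,F_2\in\GG_\xi$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). For $A_1,A_2\geq0$ we have the identity
\[
\min(A_1+A_2,x)=\min(A_1,x)+\min(A_2,x)-\int_0^x\ind_{\{A_1>s,\,A_2>x-s\}}\,ds .
\]
Extend $g_i$ by zero on $(0,1)$. For $t\in(0,1]$, take $A_i=g_i(tY_i)$ and write $S^{(t)}:=A_1+A_2$. For $s\geq0$, the set $\{y:g_i(y)>s\}$ has the form $(b_i(s),\infty)$ with $b_i(s)\in[1,\infty]$. Hence
\[
\PP(A_i>s)=\frac t{b_i(s)},\qquad
\PP(A_1>s,\,A_2>x-s)=\widehat C\Bigl(\frac t{b_1(s)},\frac t{b_2(x-s)}\Bigr).
\]
By (i), $\EE[\min(S^{(t)},x)]\geq t\,\EE[\min(S,x)]$. Since $S^{(t)}\leq S$, it follows that for $t<1$,
\[
\EE\Bigl[\ind_{\{S\leq x\}}\frac{S-S^{(t)}}{1-t}\Bigr]\leq\EE\Bigl[\frac{\min(S,x)-\min(S^{(t)},x)}{1-t}\Bigr]\leq\EE[\min(S,x)].
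\]
Almost surely $g_i$ is differentiable at $Y_i$. Letting $t\uparrow1$ and using Fatou's lemma gives \eqref{eq:key}.

(ii)$\Rightarrow$(iii). This is the proof of Theorem~\ref{thm:main}.

(iii)$\Rightarrow$(i). Fix $a_1,a_2\in(0,1]$, and let $X_i=(a_iY_i)^\xi$ with $\xi>1$. By (iii), $(1-p)^{\xi-1}\Delta_p$ is nondecreasing. So is
\[
(1-p)^{\xi-1}\sum_{i=1}^2\int_0^p\VaR_q(X_i)\,dq=(a_1^\xi+a_2^\xi)\,\frac{1-(1-p)^{\xi-1}}{\xi-1}.
\]
Their sum, $(1-p)^{\xi-1}\int_0^p\VaR_q(S_2)\,dq$, is therefore nondecreasing. With $M:=\max(a_1Y_1,a_2Y_2)$ we have $M^\xi\leq S_2\leq2M^\xi$. Take $\xi$th roots and let $\xi\to\infty$. By the left-continuity of quantile functions, the limit is $(1-p)\VaR_p(M)$, which is thus nondecreasing.

If $0<u<\PP(M>1)$, then $\VaR_{1-u}(M)>1$. For $t\in(0,1)$ it follows that $\VaR_{1-tu}(M)>1/t$, and hence $\PP(M>1/t)>tu$. Consequently $\PP(M>1/t)\geq t\,\PP(M>1)$. Since $\PP(M>1/t)=ta_1+ta_2-\widehat C(ta_1,ta_2)$ for $t\in(0,1]$, this is (i).
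\end{proof}

\section{Illustrations}\label{sec:ill}

\subsection{Harmonic mean $p$-values}

The weighted harmonic mean of $p$-values was proposed in \cite{wil} as a way of combining dependent tests. The next result answers the question of \cite{cwwz}.

\begin{corollary}
Let $P_1,\ldots,P_d$ be the one-sided $p$-values, or the two-sided $p$-values, of a centered normal or Student $t$ vector with an arbitrary correlation matrix. For positive weights $\theta_i$ with sum one,
\[
\PP\Bigl(\Bigl(\sum_{i=1}^d\frac{\theta_i}{P_i}\Bigr)^{-1}\leq u\Bigr)\geq u,\qquad u\in(0,1).
\]
In the one-sided case the inequality is strict unless all correlations equal one. The non-strict inequality also holds when the joint distribution function of $(P_1,\ldots,P_d)$ is any copula in Theorem~\ref{thm:copulas}(v).
\end{corollary}

\begin{proof}
Put $Y_i=1/P_i$. By Theorem~\ref{thm:copulas}, these variables have a regressive copula. Apply Theorem~\ref{thm:super}(ii) to $X_i=\theta_iY_i$, and use \eqref{eq:strict} for strictness.
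\end{proof}

\subsection{Marginals without tail equivalence}

Section 4.1 of \cite{src} simulates risks with the oscillating tail quantile functions
\[
Q(y)=y^{5/3}\exp\{a\sin(\ln(1+\ln y))\}-1,\qquad a\in\{-0.35,0,0.35\},
\]
under a survival Clayton copula, and observes $D_p>1$ in the far tail. These functions are convex. Indeed, put $t=\ln y$, $\ell=\ln(1+t)$ and $b(t)=5/3+a(\cos\ell)/(1+t)$. Then
\[
y^2Q''(y)=(Q(y)+1)(b^2-b+b'),\qquad b'=-\frac{a(\sin\ell+\cos\ell)}{(1+t)^2}.
\]
We always have $b>1.3$, so $b^2-b>0.39$. If $\ell>\pi/2$, then $|b'|<0.03$. If $\ell\leq\pi/2$ and $a\leq0$, then $b'\geq0$. If $\ell\leq\pi/2$ and $a>0$, then $b^2-b\geq10/9$ and $|b'|<0.5$. Thus $Q''>0$. Theorem~\ref{thm:super} shows that $D_p\geq1$ at every level, for every Clayton parameter and for every other copula in Theorem~\ref{thm:copulas}.

\subsection{An Archimedean copula for which superadditivity fails}\label{sec:counter}

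Regular variation of the generator, which suffices for the asymptotic theory, does not give superadditivity at all levels. We adapt the block construction in Remark 1 of \cite{mcl}. Let $V=V_0K^B$ with $K>1$, where $V_0,E_1,E_2$ are standard exponential, $B$ is Bernoulli$(1/2)$, and all four are independent. The Laplace transform of $V$ is
\[
\varphi_K(t)=\frac1{2(1+t)}+\frac1{2(1+Kt)},
\]
so the generator $\varphi_K^{-1}$ is regularly varying at zero with index $-1$. The variables $Y_i=1/\varphi_K(E_i/V)$ are Pareto with index one and have the corresponding Archimedean survival copula.

As $K\to\infty$, they converge almost surely to limits $Y_1^*,Y_2^*$. These both exceed $2$ when $B=0$, and they are distinct and both below $2$ when $B=1$. Hence $\min((Y_1^*+Y_2^*)/2,2)$ has the same mean as $\min(Y_1^*,2)$ and a strictly smaller variance, so it is not stochastically larger. The stochastic order is preserved under weak limits. Therefore, for every sufficiently large $K$, the portfolio $(Y_1,Y_2)$ has $D_p<1$ at some level $p$.

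\section{Discussion}\label{sec:disc}

Under the dependence models in common use, the diversification penalty for infinite-mean Pareto risks is present at every confidence level, however strong the dependence and however different the tail indices. For Pareto risks with a common index above one, the true V@R ratio is never below its limit. Both facts follow from \eqref{eq:key}, which compares the local scales $Y_iQ_i'(Y_i)$ of the individual risks with the limited expected value of their sum. Section~\ref{sec:counter} shows that some global condition on the copula is needed, and Theorem~\ref{thm:two} identifies the exact condition for \eqref{eq:main} when $d=2$.

Three questions are not answered here. First, we do not characterize the copulae satisfying \eqref{eq:main} when $d\geq3$. Second, our bounds on $\VaR_p(S_d)$ are lower bounds, so they do not locate the level beyond which V@R is subadditive when $\alpha>1$. Third, we compare a portfolio with its stand-alone components. We do not know whether the majorization ordering of \cite{chwz,mcl}, which compares two diversified portfolios, holds under an equicorrelated Gaussian copula.

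\appendix

\section{Summary of the Results at a Fixed Level}

\begin{table}[!htbp]
\centering\small
\caption{Conclusions under a regressive copula, valid for every $p\in(0,1)$ and every $d$.}
\renewcommand{\arraystretch}{1.3}
\begin{tabularx}{\textwidth}{@{}Xll@{}}
\toprule
\textbf{Marginals} & \textbf{Conclusion} & \textbf{Source}\\
\midrule
Arbitrary nonnegative & $\VaR_p(S_d)\geq\sum_i\check Q_i(y_p)$ & Theorem~\ref{thm:super}\\
$\GG_\xi$, $\xi\in\RR$ & $(1-p)R_p\geq(\xi-1)\Delta_p$ & Theorem~\ref{thm:main}\\
$\GG_1$, e.g.\ Pareto with indices $\alpha_i\leq1$ & $R_p\geq0$ & Theorem~\ref{thm:super}\\
$\GG_\xi$, $\xi<1$, finite means & $B_p^{\VaR}\leq(1-\xi)B_p^{\ES}$ & Theorem~\ref{thm:es}\\
Pareto with common index $\alpha>1$ & $D_p\geq D_p^{\ES}\geq\lim_{q\uparrow1}D_q$ & Corollary~\ref{cor:limit}\\
\bottomrule
\end{tabularx}
\end{table}

\section{Proof of Theorem~\ref{thm:copulas}(ii)--(v)}\label{app:copulas}

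We repeatedly use the following fact: if $\mu_1,\mu_2$ are probability measures on $\RR$ and $d\mu_2/d\mu_1$ is nondecreasing, then $\mu_1\st\mu_2$ (Theorem 1.C.1 of \cite{ss}).

\begin{proof}[Proof of (ii)]
Let $\mathbf M$ have the given copula and unit Fr\'echet marginals. It can be represented as the componentwise maximum of the points of a Poisson process on $[0,\infty)^d\setminus\{\mathbf 0\}$ whose intensity $\mu$ satisfies $\mu(tA)=\mu(A)/t$ and $\mu\{y_i>t\}=1/t$; see Chapter 5 of \cite{res}. Fix $i$. By homogeneity, in the coordinates $(y_i,\mathbf y/y_i)$ the restriction of $\mu$ to $\{y_i>0\}$ is the product of $t^{-2}dt$ and a probability measure $\pi_i$.

Given $M_i=t$, the process therefore consists of a point $t\mathbf W$ with $\mathbf W\sim\pi_i$, together with an independent Poisson process whose intensity is $\mu$ restricted to $\{y_i<t\}$; compare \cite{de}. Thus $\mathbf M/M_i$ is conditionally distributed as the componentwise maximum of $\mathbf W$ and the points of an independent Poisson process with intensity $t^{-1}\mu$ restricted to $\{y_i<1\}$. Increasing $t$ thins this process. Hence $\mathbf Z=(\ln M_j)_j$ satisfies \eqref{eq:mono}.
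\end{proof}

\begin{proof}[Proof of (iii)]
Let $Z_j=\Theta+\varepsilon_j$, and let $f$ be the density of $\Theta$. We have $Z_j-Z_i=\varepsilon_j-\varepsilon_i$, and $(\varepsilon_j)_{j\neq i}$ is independent of $(\varepsilon_i,Z_i)$. It suffices to show that $[\varepsilon_i\mid Z_i=t]\st[\varepsilon_i\mid Z_i>t]$. With respect to the law of $\varepsilon_i$, these two laws have densities proportional to $f(t-e)$ and $\PP(\Theta>t-e)$. The ratio of the second to the first is nondecreasing in $e$ by the hazard rate assumption.
\end{proof}

For the last two parts, let $E_1,\ldots,E_d$ be independent standard exponential variables, independent of the frailty $V$, and put $T_j:=E_j/V$. The vector $(\varphi(T_j))_j$ is distributed according to the Archimedean copula \cite{mo}. Since $\varphi$ is decreasing, this copula is the survival copula of $(\ln T_j)_j$ and the copula of $(-\ln T_j)_j$.

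Fix $i$ and $t>0$, and put $A:=E_i/t$. Note that $\ln T_j-\ln T_i=\ln E_j-\ln E_i$, and that $(E_j)_{j\neq i}$ is independent of $(E_i,T_i)$. The two vectors are therefore regressive provided that, respectively,
\begin{align}
[A\mid T_i=t]&\st[A\mid T_i>t],\label{eq:surv}\\
[A\mid T_i<t]&\st[A\mid T_i=t],\label{eq:ord}
\end{align}
for all $t>0$. The laws of $A$ given $T_i=t$, $T_i>t$ and $T_i<t$ are proportional to
\begin{equation}\label{eq:laws}
v e^{-tv}\,\PP(V\in dv),\qquad e^{-tv}\,\PP(V<v)\,dv,\qquad e^{-tv}\,\PP(V>v)\,dv .
\end{equation}

\begin{proof}[Proof of (iv)]
Let $\lambda:=-\varphi'/\varphi$. The first two laws in \eqref{eq:laws} have Laplace transforms
\[
s\mapsto\frac{\varphi(t+s)}{\varphi(t)}\cdot\frac{\lambda(t+s)}{\lambda(t)}
\qquad\text{and}\qquad
s\mapsto\frac{\varphi(t+s)}{\varphi(t)}\cdot\frac t{t+s}.
\]
The common factor is the transform of an exponential tilt of the law of $V$. By \eqref{eq:sd}, the other factors are the transforms of the law proportional to $b\,\delta_0(dv)+e^{-tv}\kappa(v)\,dv$ and of the exponential law with rate $t$. As $\kappa$ is nonincreasing, the former is stochastically smaller than the latter. Convolution preserves this order, which proves \eqref{eq:surv}.
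\end{proof}

\begin{proof}[Proof of (v)]
The frailties of the five families are listed in \cite{hof}. We omit the parameter values giving independence, which is covered by (i).

For the Clayton family, $V$ is gamma distributed. Both $\ln V$ and $-\ln V$ have positive log-concave densities, hence nondecreasing hazard rates, and (iii) applies to both vectors $(\pm\ln T_j)_j$.

The Gumbel--Hougaard copula is an extreme-value copula, so (ii) applies to it. Its frailty has $\varphi(t)=\exp(-t^\beta)$ with $0<\beta<1$. This satisfies \eqref{eq:sd} with $b=0$ and $\kappa(v)=\beta v^{-\beta}/\Gamma(1-\beta)$, so (iv) applies to the survival version.

In the other three families, $V$ takes values in $\{1,2,\ldots\}$ with probabilities $p_n>0$. By \eqref{eq:laws}, the laws of $A$ given $T_i=t$, of $\lfloor A\rfloor$ given $T_i>t$, and of $\lceil A\rceil$ given $T_i<t$ have masses proportional to
\[
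np_ne^{-tn},\qquad \PP(V\leq n)e^{-tn},\qquad \PP(V\geq n)e^{-tn}.
\]
Hence \eqref{eq:surv} holds if $np_n/\PP(V\leq n)$ is nonincreasing, and \eqref{eq:ord} holds if $np_n/\PP(V\geq n)$ is nondecreasing. We check both conditions, with parameters $q,\beta\in(0,1)$.
\begin{enumerate}[label=\roman*)]
\item Frank: $p_n\propto q^n/n$. Here $np_n$ decreases, and $np_n/\PP(V\geq n)=(\sum_{k\geq0}q^k/(n+k))^{-1}$ increases.
\item Joe: $\PP(V>n)=\prod_{k=1}^n(1-\beta/k)$. Here $np_n=\beta\,\PP(V\geq n)$, which gives both conditions.
\item Ali--Mikhail--Haq: $p_n=(1-q)q^{n-1}$. Here $np_n/\PP(V\leq n)=n/\sum_{k=0}^{n-1}q^{-k}$ decreases, and $np_n/\PP(V\geq n)=n(1-q)$ increases.\qedhere
\end{enumerate}
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

\begin{proof}
Write $Q=Q_1$ and $y=y_p$. By Theorem~\ref{thm:super}(i), the infimum is at least $\check Q(y)$. If $\check Q(y)=Q(y)$, the comonotonic copula attains this value. Otherwise fix $m$ with $\check Q(y)<m<Q(y)$.

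The value $\check Q(y)$ is the infimum of the heights at $y$ of the chords of $Q$. So there are $l<1<h$ with $ly\geq1$, and $w\in(0,1)$, such that
\[
wl+(1-w)h=1,\qquad m_0:=wQ(ly)+(1-w)Q(hy)<m .
\]
We may assume that $ly>1$ and that $Q$ is continuous at $ly$ and $hy$. To arrange this, move $hy$ slightly to the left, and move $ly$ slightly to the left if $ly>1$ or slightly to the right if $ly=1$. The strict inequality persists because $Q$ is nondecreasing and $Q(1+)=Q(1)$.

We now construct the copula. Let $Y_2$ have density $s^{-2}$ on $(1,\infty)$, and let $\widetilde Y$ have this law conditioned on $(1,h)$. Let $J$ equal $l$ with probability $w$ and $h$ otherwise. Take these three variables independent, and define
\[
Y_1:=\begin{cases}JY_2,&JY_2>1,\\ \widetilde Y,&JY_2\leq1.\end{cases}
\]
Since $w(1-l)=(1-w)(h-1)$, the density of $Y_1$ at $s>1$ is
\[
\frac1{s^2}\Bigl(wl+(1-w)h\,\ind_{\{s>h\}}+\frac{w(1-l)}{1-1/h}\,\ind_{\{s<h\}}\Bigr)=\frac1{s^2}.
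\]

Given $Y_2=t$, the ratio $Y_1/Y_2$ equals $h$ with probability $1-w$. Otherwise it equals $\widetilde Y/t>l$ if $t<1/l$, and $l$ if $t>1/l$. Given $Y_1=s$, the ratio $Y_2/Y_1$ equals $1/l$ with probability $wl$. Otherwise it equals $\widehat Y/s>1/h$ if $s<h$, and $1/h$ if $s>h$, where $\widehat Y$ has the law of $Y_2$ conditioned on $(1,1/l)$. Both ratios are stochastically nonincreasing in the conditioning value. Thus $(\ln Y_1,\ln Y_2)$ satisfies \eqref{eq:mono}, and the copula is regressive.

Let $X_1=Q(Y_1)$ and $X_2=cY_2$, and consider the event $\{X_1+X_2>cy+m\}$ as $c\to\infty$. On $\{Y_2\leq1/l\}$, the variable $X_1$ is bounded and $Y_2\leq1/l<y$, so the event does not occur there for large $c$. On $\{Y_2>1/l,\ J=a\}$ with $a\in\{l,h\}$, it reads $Y_2+Q(aY_2)/c>y+m/c$. The left side is increasing in $Y_2$, and $Q$ is continuous at $ay$. Up to a null set, the event is therefore $\{Y_2>t_{a,c}\}$, where
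\[
t_{a,c}=y+\frac{m-Q(ay)}c+o\Bigl(\frac1c\Bigr).
\]
Consequently,
\[
\PP(X_1+X_2>cy+m)=\frac w{t_{l,c}}+\frac{1-w}{t_{h,c}}=\frac1y-\frac{m-m_0}{cy^2}+o\Bigl(\frac1c\Bigr)<1-p
\]
for large $c$. Hence $\VaR_p(X_1+X_2)-\VaR_p(X_2)\leq m$, and letting $m\downarrow\check Q(y)$ proves the formula. The last assertion of the theorem follows because $\check Q=Q$ exactly when $F_1\in\GG_1$.
\end{proof}

\end{document}
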